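# Universal minimal flows of homeomorphism groups of arbitrary dendrites

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every dendrite $X$ we give necessary and sufficient conditions, in terms of the action on $X$, for the universal minimal flow of $\mathrm{Homeo}(X)$ to have a comeager orbit, and for it to be metrizable. We compute the flow in both cases. In particular, it is metrizable whenever $\mathrm{Homeo}(X)$ is Roelcke precompact. The classification extends to all closed groups defined by local actions, including intransitive kaleidoscopic groups. The main tool is a Ramsey theorem for trees that requires no homogeneity.

## 1. Introduction

Write $M(G)$ for the universal minimal flow of a Polish group $G$. The group has the *generic point property* (GPP) if $M(G)$ has a comeager orbit; otherwise all orbits in $M(G)$ are meager. Metrizability of $M(G)$ implies GPP [BMT]. We write $\mathrm{Sa}(G/K)$ for the Samuel compactification of $G/K$ in the right uniformity.

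### Previous results

Kwiatkowska [K] treated the generalized Ważewski dendrites $W_P$, $P\subseteq\{3,4,\dots,\omega\}$, by proving a Ramsey theorem for labelled trees. She showed that $\mathrm{Homeo}(W_P)$ has GPP, that its universal minimal flow is metrizable exactly when $P$ is finite, and she computed the flow in that case. Duchesne [Du] independently treated $P=\{\omega\}$.

The strongest extension known to me is due to Basso and Tsankov [BT]. It concerns the kaleidoscopic groups $\mathcal K(\Gamma)\le \mathrm{Homeo}(W_{\{n\}})$ of [DMW], for a *transitive* local group $\Gamma$. They proved that $M(\mathcal K(\Gamma))$ is metrizable if and only if $\Gamma$ is oligomorphic and $M(\Gamma)$ is metrizable. They also proved that $\mathcal K(\Gamma)$ has GPP if a point stabilizer of $\Gamma$ does, and computed the flow in that case. They left the converse open.

All these results concern Ważewski dendrites. Here the dendrite is arbitrary.

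### Notation

Let $X$ be a nondegenerate metrizable dendrite. A *direction* with *base* $x$ is a component of $X\setminus\{x\}$. A *vertex set* is a countable $V\subseteq X$ that contains all branch points and is dense in every arc. For a finite set $A$, $G_A$ denotes its pointwise stabilizer.

Given a root $\xi\in X$, put $V_\xi=V\cup\{\xi\}$ and write $x\le y$ if $x\in[\xi,y]$. Meets are denoted by $\wedge$, and $C(x)=\{y:y\ge x\}$ is the *cone* at $x$. A *branch* is a direction not containing $\xi$. For $x<y$, let $d(x,y)$ be the branch at $x$ containing $y$.

Consider two conditions on a group $H$ of homeomorphisms fixing $\xi$. The word *split* is defined below.

* **(D)** If $e'\subsetneq e$ are branches in the same $H$-orbit, then a third branch of this orbit lies strictly between them. (The bases need not be vertices.)
* **(F)** For all $a<b$ in $V_\xi$, only finitely many vertices $v\in(a,b)$ are fixed by $H_{a,b}$ and have $d(v,b)$ split.

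### Homeomorphism groups

Let $X^\circ$ be the set of points with a neighbourhood homeomorphic to $\mathbb R$. Let $V$ consist of the branch points and a countable dense subset of $X^\circ$. Two branches at $v$ are *twins* if their closures are homeomorphic by a map fixing $v$. A branch is *split* if its twin class is finite and has at least two members.

**Theorem 1.1.** *Let $X$ be any dendrite, let $G=\mathrm{Homeo}(X)$ with the uniform topology, and let $Y$ be any minimal subflow of $X$.*

1. *$G$ has GPP if and only if $Y$ has a comeager orbit $G\xi$ and $H=G_\xi$ satisfies (D) and (F).*
2. *In that case, $H$ has a comeager orbit $H\sigma$ in the compact space $Z$ of all ways of linearly ordering each twin class, and $M(G)=\mathrm{Sa}(G/H_\sigma)$. If $G$ fixes $\xi$, then $M(G)=Z$.*
3. *$M(G)$ is metrizable if and only if the conditions in (1) hold and $G_A$ has finitely many orbits on $G\xi$ for every finite $A\subseteq V$.*

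For example, (D) fails for an arc with spikes attached along a bi-infinite sequence tending to its two ends. Condition (F) fails for the compactified rooted binary tree with two arcs attached at the root and at each eventually-zero end. In both cases all orbits of $M(G)$ are meager.

Melleray, Nguyen Van Thé and Tsankov [MNT] asked whether Roelcke precompact Polish groups have metrizable universal minimal flows. This is false in general [EHN], but true for dendrites.

**Corollary 1.2.** *If $X$ is a dendrite and $\mathrm{Homeo}(X)$ is Roelcke precompact, then $M(\mathrm{Homeo}(X))$ is metrizable.*

It is asserted in [K, §4.1] that $G=\mathrm{Homeo}(W_P)$ is Roelcke precompact also for infinite $P$. That assertion is incorrect. For distinct branch points $a,b$, the order of the projection of $ga$ to $[a,b]$ depends only on $G_{a,b}\,g\,G_{a,b}$, and it takes every value in $P$.

### Full groups

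Let $V$ be any vertex set. Let $\mathrm{Aut}(X,V)$ be the group of homeomorphisms preserving $V$, viewed as the closed subgroup of $\mathrm{Sym}(V)$ preserving betweenness. A closed subgroup $G$ is *full* if it contains every $f\in \mathrm{Aut}(X,V)$ with the following property: for each $v\in V$ there is $g\in G$ such that $fe=ge$ for all directions $e$ at $v$.

A full group is *rooted* if it fixes a vertex, which we take as the root. If $G$ is full, then every $G_\xi$ is a rooted full group with vertex set $V_\xi$.

The *local group* $\Delta_v$ of a rooted full group $H$ at a vertex $v$ is the permutation group induced by $H_v$ on the branches at $v$. It is closed (§2). Our third condition is:

* **(L)** Every $\Delta_v$ has GPP.

Under (L), a branch at $v$ is *split* if its stabilizer in $\Delta_v$ is not transitive on the comeager orbit of $M(\Delta_v)$. We check in §7 that this agrees with the earlier definition. The group $H$ acts naturally on $Z_H=\prod_v M(\Delta_v)$; see §5.

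**Theorem 1.3.** *Let $G\le\mathrm{Aut}(X,V)$ be full, and let $Y$ be any minimal subflow of $X$.*

1. *$G$ has GPP if and only if $Y$ has a comeager orbit $G\xi$ and $H=G_\xi$ satisfies (L), (D) and (F).*
2. *In that case, $H$ has a comeager orbit $H\sigma$ in $Z_H$, and $M(G)=\mathrm{Sa}(G/H_\sigma)$.*
3. *$M(G)$ is metrizable if and only if the conditions in (1) hold, every $M(\Delta_v)$ is metrizable, and $G_A$ has finitely many orbits on $G\xi$ for every finite $A\subseteq V$. If moreover $G=H$, then $M(G)=Z_H$.*

The core is the following Ramsey theorem. It extends the extreme amenability results of [K] and [BT], and it is an exact characterization.

**Theorem 1.4.** *A rooted full group is extremely amenable if and only if it satisfies (D) and all its local groups are extremely amenable.*

Finally, we remove the transitivity assumption from [BT], prove the converse left open there, and allow several kinds of branch points. Definitions are in §8.

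**Corollary 1.5.** *Let $G$ be a kaleidoscopic group with local groups $(\Gamma_i)_{i\in J}$, where $J$ is countable. Then $G$ has GPP if and only if every point stabilizer of every $\Gamma_i$ has GPP. The flow $M(G)$ is metrizable if and only if $J$ is finite and every $\Gamma_i$ is oligomorphic with $M(\Gamma_i)$ metrizable.*

The groups of [K] are the case $J=P$, $\Gamma_p=\mathrm{Sym}(p)$.

Passing to a point stabilizer follows [Du, BT], and the induction in §4.2 is modelled on [K, BT]. The main new work is in §3, §4.1 and §5.

## 2. Preliminaries

### Dynamics

A closed subgroup $K$ of a Polish group $G$ is *presyndetic* (respectively *co-precompact*) if for each identity neighbourhood $U$ there is a finite $F$ with $G=FUK$ (respectively $G=UFK$). For closed $G\le\mathrm{Sym}(V)$, co-precompactness means that every $G_A$ has finitely many orbits on $G/K$. We use the following facts about Polish groups.

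**Fact 1** ([Z, BMT, MNT]; see [BT, §2]). $G$ has GPP if and only if it has an extremely amenable presyndetic subgroup $K$. For any such $K$, we have $M(G)=\mathrm{Sa}(G/K)$, with comeager orbit $G/K$. This flow is metrizable if and only if $K$ is co-precompact.

**Fact 2** ([AKL, Proposition 14.1], [Z]). If $G$ has GPP, every minimal $G$-flow has a comeager orbit. In any minimal flow, every orbit is meager or comeager.

**Fact 3** (Effros; see [BT, §2]). If $Gx$ is comeager in a flow, then $G/G_x\to Gx$ is a homeomorphism. In particular, $Gx$ is Polish and is a $G_\delta$ set.

**Fact 4** ([BT, §2]). Being presyndetic and being co-precompact are transitive. Metrizability of the universal minimal flow passes to open subgroups, and from a co-precompact subgroup to the whole group.

**Fact 5** (Rosendal; [BMT, Proposition 3.2]). A topologically transitive continuous action on a Polish space has a comeager orbit if the following holds. For every identity neighbourhood $U$, every nonempty open set contains a nonempty open $W$ such that $UW_0\cap W_1\neq\emptyset$ for all nonempty open $W_0,W_1\subseteq W$.

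**Lemma 2.1.** *Let $G\le \mathrm{Sym}(V)$ be closed, let $Gy$ be comeager in a minimal flow $Y$, and put $H=G_y$. Then $H$ is presyndetic, and $G$ has GPP if and only if $H$ does. Moreover, $M(G)$ is metrizable if and only if $M(H)$ is metrizable and $H$ is co-precompact.*

*Proof.* Let $U$ be an open subgroup. By Fact 3 there is an open $N\ni y$ with $N\cap Gy\subseteq Uy$. Finitely many translates of $N$ cover $Y$, so $H$ is presyndetic. By Facts 1 and 4, GPP passes from $H$ to $G$.

Suppose $G$ has GPP, and let $\rho:M(G)\to Y$ be a factor map. The set $\rho^{-1}(Gy)$ is a dense $G_\delta$, so some $z\in\rho^{-1}(y)$ has a comeager orbit. Then $K=G_z\le H$ is extremely amenable.

The fibre $\rho^{-1}(y)$ is a minimal $H$-flow. Indeed, let $z_1,z_2$ lie in it, and take a net with $g_iz_1\to z_2$. Then $g_iy\to y$, so by Fact 3 we can write $g_i=u_ih_i$ with $h_i\in H$ and $u_i\to1$. Hence $h_iz_1\to z_2$.

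Now choose an open $N\ni z$ with $N\cap Gz\subseteq Uz$, and a finite $F\subseteq H$ such that $FN$ covers the fibre. Then $H=F(U\cap H)K$. So $K$ is presyndetic in $H$, and $H$ has GPP.

Finally, $(U\cap H)\backslash H/K$ injects into $U\backslash G/K$, which surjects onto $U\backslash G/H$. The last assertion follows from Facts 1 and 4. ∎

**Lemma 2.2.** *Let a group act by homeomorphisms on a compact space. Let $L_j$ be subgroups and $Z_j$ closed subsets, indexed by a poset. Suppose that every nonempty closed $L_j$-invariant set meets $Z_j$, and that $L_j$ preserves $Z_i$ unless $j\le i$. Then every nonempty closed invariant set $Z'$ meets $\bigcap_jZ_j$.*

*Proof.* List finitely many distinct indices $j_1,\dots,j_n$ in an order extending the partial order. The set $Z'\cap Z_{j_1}\cap\dots\cap Z_{j_{m-1}}$ is $L_{j_m}$-invariant, so by induction it meets $Z_{j_m}$. Apply compactness. ∎

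### Gluing

We use standard facts about dendrites [N, DM1]. Directions form a subbase, so bijections preserving betweenness are homeomorphisms. In a sequence of disjoint connected sets, the diameters tend to zero. Pairwise intersecting subdendrites have a common point. In a rooted dendrite, monotone sequences converge, and two branches are nested or disjoint.

**From here until §5.5, $H$ is a rooted full group with root $\xi\in V$.**

For points $a<b$, the *word* $w(a,b)$ is the linear order $V\cap(a,b)$, with each $v$ labelled by the $H$-orbit of $d(v,b)$. An isomorphism of words extends uniquely to an increasing homeomorphism of the arcs. The next lemma is a version of the patchwork lemma of [DM2].

**Lemma 2.3.**

*(a) Let $G$ be full, and let $g\in G$ preserve $E$, where $E$ is a direction or the complement of one. Then the map equal to $g$ on $E$ and to the identity elsewhere lies in $G$. We call it the restriction of $g$ to $E$.*

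*(b) Let $e$ be a branch at $a$, let $b,b'\in e$, and let $g\in H$ satisfy $gb=b'$. Every isomorphism $\varphi:w(a,b)\to w(a,b')$ extends to an element of $H$ that equals $g$ on $C(b)$ and is the identity outside $e$.*

*Proof.* (a) On the directions at any given vertex, the map acts either like $g$ or like the identity.

(b) For $x\in(a,b)$ put $D_x=C(x)\setminus d(x,b)$; this is $\{x\}$ if $x\notin V$. These sets and $C(b)$ partition $e$. For each vertex $v\in(a,b)$ choose $g_v\in H$ with $g_vd(v,b)=d(\varphi v,b')$. Use $g_v$ on $D_v$, use $\varphi$ on the other points of $(a,b)$, use $g$ on $C(b)$, and use the identity outside $e$. This is an order automorphism of $X$ preserving $V$. At each vertex it acts on directions like an element of $H$, so it lies in $H$. ∎

For a branch or cone $E$, let $H[E]$ be the subgroup of elements that are the identity outside $E$. It is a rooted full group. Its local group at $v$ is $\Delta_v$ if $v\in E$, and is trivial otherwise.

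To see that $\Delta_v$ is closed, let $\gamma$ be in its closure. For each branch $e$ at $v$ choose $g_e\in H_v$ with $g_ee=\gamma e$. Let $f$ equal $g_e$ on each $e$ and the identity elsewhere. By (a), $f$ agrees on any finite set with an element of $H$. Hence $f\in H$ and $\gamma\in\Delta_v$.

## 3. Axes

Let $g\in H$ and $x<gx$. Put $\alpha=\inf_{n\in\mathbb Z} g^nx$ and $\beta=\sup_{n\in\mathbb Z} g^nx$. We call $I=(\alpha,\beta)$ the *axis* of $g$ through $x$. The element $g$ fixes $\alpha$ and $\beta$ and has no fixed point in $I$. If $e$ is a branch at $x$ with $ge\subsetneq e$, then $x<gx$ and $e=d(x,\beta)$.

Let $\mathcal A$ be a nonempty countable set of isomorphism types of nonempty labelled linear orders. A *shuffle* of $\mathcal A$ is a sum $\sum_{q\in\mathbb Q}A_q$ of orders with types in $\mathcal A$, each type occurring densely. By Skolem's back-and-forth argument, it is unique up to isomorphism.

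**In the rest of this section, assume (D) and fix an axis $I$ as above.**

Given a perfect set $\Lambda\subseteq I$, closed in $I$ and unbounded in both directions, its *blocks* are the closures of the components of $I\setminus\Lambda$, together with the remaining singletons. They partition $I$ into compact intervals.

**Lemma 3.1.** *There is such a set $\Lambda$, invariant under all elements of $H$ preserving $I$, with the following property. Let $\mathcal A$ be the set of types of the nonempty labelled orders $V\cap A$, for $A$ a block, and let $S$ be its shuffle. Then $w(r,p)\cong S$ whenever $r<p$, $r$ is $\alpha$ or the right end of a block, and $p$ is $\beta$ or the left end of a block.*

*Proof.* For $y,z\in I$, write $y\sim z$ if $hd(y,\beta)=d(z,\beta)$ for some $h\in H$. In that case $h\beta\wedge\beta>z$. So $h$ maps a neighbourhood of $y$ in $I$ onto one of $z$, and
$$hd(u,\beta)=d(hu,\beta)\quad\text{for all $u\le y$ and all $u\in I$ near $y$.}\tag{1}$$
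Hence the closure and the derived set in $I$ of a union of $\sim$-classes are again unions of classes.

Every class is $g$-invariant and meets the compact set $[x,gx]$. By Zorn's lemma there is a minimal nonempty closed union of classes $\Lambda$. Each class in $\Lambda$ is dense in it. By (D), no class has two consecutive points, so the derived set of $\Lambda$ is nonempty. By minimality, $\Lambda$ is perfect. Elements of $H$ preserving $I$ preserve each class, and hence $\Lambda$.

Let $A$ be a block with right end $y$. Strictly between any two blocks there are points of $\Lambda$, and hence some $z=hy\sim y$ with $h$ as in (1). We claim that $hA$ is a block.

If $A=\{y\}$, then $\Lambda$ accumulates at $y$, and therefore at $z$, from both sides. If $A=[a,y]$ with $a<y$, then $z$ is isolated from the left in $\Lambda$, so it ends a block $[a',z]$ with $a'<z$. We cannot have $ha\in(a',z)$, since then $ha\sim a$ would lie in $\Lambda$. Symmetrically, $h^{-1}a'\notin(a,y)$. Thus $ha=a'$, proving the claim.

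By (1), $h$ preserves labels on $A$. So every type in $\mathcal A$ occurs between any two blocks. The interval $(r,p)$ is a union of blocks with no first or last block, and the lemma follows. ∎

The points $x$ and $gx$ lie in different blocks, since no compact subinterval of $I$ is $g$-invariant. Put $R=d(\alpha,\beta)\setminus C(\beta)$.

**Lemma 3.2.** *Let $y<y'$ lie in different blocks, and let $J\subseteq I$ be compact. There are $h_n\in H$, $n\in\mathbb N$, preserving $I$ and equal to the identity outside $R$, such that the sets $h_nJ$ are disjoint subsets of $(y,y')$.*

*Proof.* Between any two blocks there are uncountably many non-vertices that are blocks by themselves. For two such points $r<p$, each of $w(\alpha,r)$, $w(r,p)$, $w(p,\beta)$ is isomorphic to $S$. So the automorphisms of $w(\alpha,\beta)$ act transitively on such pairs. Take one pair surrounding $J$, move it to pairs bounding disjoint subintervals of $(y,y')$, and apply Lemma 2.3(b). ∎

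It follows that **every $H[E]$ satisfies (D)**. Indeed, suppose $g\in H[E]$ and $ge\subsetneq e$, where $e$ has base $x$. The axis of $g$ through $x$ lies in $E$, and hence so does $R$. Lemma 3.2 gives $h\in H[E]$ preserving the axis with $x<hx<gx$. Then $ge\subsetneq he\subsetneq e$.

We now spread the block structure from the axis to the whole branch $d=d(\alpha,\beta)$. Define the $H[d]$-invariant set
$$Q=\{p\in d: w(\alpha,p)\cong S\}.$$
Call a branch *good* if it has the form $d(r,p)$ with $p\in Q$, $\alpha<r<p$ and $r=\inf(Q\cap(r,p))$.

**Lemma 3.3.**

1. *$Q\cap I$ is the set of left ends of blocks. In particular, $\inf (Q\cap I)=\alpha$.*
2. *If $Q\cap[\xi,y]$ is nonempty, it has a largest element $\pi(y)$.*
3. *For $p\in Q$, the branch $d(r,p)$ is good for some $r<p$ arbitrarily close to $p$. If $e$ is good with base $r$, then $w(r,p')\cong S$ for all $p'\in Q\cap e$.*
4. *Every $H[d]$-orbit in $Q$ meets every good branch.*

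*Proof.* (1) Left ends lie in $Q$ by Lemma 3.1. If $p\in I$ is not a left end, then $\Lambda\cap(\alpha,p)$ has a maximum $a$. Every automorphism of $w(\alpha,p)$ extends to an element of $H$ fixing $C(p)$ pointwise. This element preserves $\Lambda$, so it fixes $a$. But $w(\alpha,\beta)\cong S$ has an automorphism with no fixed point in the open arc. Thus $p\notin Q$.

For any $p\in Q$, an isomorphism of words identifies $(\alpha,p)$ with $I$, and $Q\cap(\alpha,p)$ with $Q\cap I$. We use this in (2) and (3).

(2) It suffices to show that the supremum $p$ of points $p_1<p_2<\cdots$ of $Q$ lies in $Q$. Identify $(\alpha,p_{n+1})$ with $I$. Then $p_n$ is the left end of a block. So the labelled order $V\cap[p_n,p_{n+1})$ is $A_n+S$, where $A_n$ is empty or has type in $\mathcal A$. Therefore $w(\alpha,p)\cong S+A_1+S+A_2+\cdots$, which is a shuffle of $\mathcal A$.

(3) A point $r\in I$ is the infimum of the left ends above it exactly when it is the right end of a block. Such points are cofinal in $I$ and satisfy $w(r,\beta)\cong S$. This proves the first claim. For the second, note that all arcs from $r$ into $e$ share initial segments, so $r=\inf(Q\cap(r,p'))$.

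(4) Let $p\in Q$, and let $d(r,p')$ be good, with $p'\in Q$. Choose an isomorphism $\varphi:w(\alpha,p)\to w(\alpha,p')$ and a vertex $v\in(\alpha,p)$ with $\varphi v>r$. Since $\varphi$ preserves labels, $\varphi v\in Hv$. Lemma 2.3(b) gives $h\in H[d]$ with $hv=\varphi v$. Then $hp\in d(r,p')$. ∎

## 4. The Ramsey theorem

Call a rooted full group *admissible* if it satisfies (D) and has extremely amenable local groups. If $H$ is admissible, so is every $H[E]$. We prove that admissible groups are extremely amenable. The converse is proved in §5.1.

An orbit $O$ is *Ramsey* if, for every finite colouring of $O$, every finite subset has a monochromatic translate. Equivalently, for each $k$, every nonempty closed invariant set of $k$-colourings contains a constant one. By [KPT, §4], a closed subgroup of $\mathrm{Sym}(V)$ is extremely amenable if and only if its orbits of finite tuples are Ramsey. It suffices to consider tuples enumerating meet-closed sets, since every tuple extends to one.

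### 4.1. Orbits of vertices

We prove the following by induction on $|F|$, for all admissible groups $H$ at once:

*For $x\in V$, a finite colouring $c$ of $Hx$, and a finite $F\subseteq Hx$, there is $h\in H$ such that $c$ is constant on $hF$.*

Assume $|F|\ge2$ and $x\in F$, and let $b=\bigwedge F$.

**Case 1: $F\subseteq H_bx$.** Then $b\notin F$, and $F$ meets $k\geq2$ branches $e_1,\dots,e_k$ at $b$. So $b\in V$. Say $x\in e_1$. Put $F_j=F\cap e_j$, choose $g_j\in H_b$ with $x\in g_jF_j$, and let $F'=\bigcup_jg_jF_j$. These sets all contain $x$, so $|F'|<|F|$. By restriction, $F'\subseteq H[e_1]x$.

Apply the induction hypothesis to $H[e_1]$ and to translates of $c$. For each $e\in\Delta_be_1$ we obtain $t_e\in H_b$ such that $t_ee_1=e$ and $c$ has a constant value $c'(e)$ on $t_eF'$.

Since $\Delta_b$ is extremely amenable, there is $h\in H_b$ such that $c'$ is constant on $\{he_1,\dots,he_k\}$. By Lemma 2.3(a), we may change $h$ on each $e_j$ so that it agrees there with $t_{he_j}g_j$. Now $c$ is constant on $hF$.

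**Case 2: $F\not\subseteq H_bx$.** For $y\in F$ choose $f_y\in H$ with $f_yx=y$. Both $b$ and $f_yb$ lie below $y$, so they are comparable. If $f_yb\ne b$, then $f_y$ or its inverse has an axis through $b$. This happens for at least one $y$. Among these finitely many axes, choose $I=(\alpha,\beta)$ with $\alpha$ least, and let $f$ be the corresponding $f_y$. Let $d,Q,\pi$ be as in §3.

Every $f_y$ preserves a cone or branch that contains $F$ and is contained in $d$. This is $C(b)$ if $f_yb=b$, and otherwise it is the branch containing $b$ at the lower end of the axis of $f_y$. By restriction, $F\subseteq H[d]x$.

Choose $p_0\in Q\cap I$ below $b$. The map $\pi$ is defined on $F$ and is equivariant under the stabilizer of $d$. It is not constant on $F$: a constant value would lie in $(\alpha,b]\subseteq I$ and be fixed by $f$.

List the values of $\pi$ on $F$ as $p_1,\dots,p_k$, $k\ge2$, in an order extending $\le$. Put $F_j=F\cap\pi^{-1}(p_j)$. Then
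$$F_l\cap C(p_j)=\emptyset\qquad(l<j).\tag{2}$$
Let $q=\pi(x)$ and $\Omega=H[d]q$. Choose $g_j\in H[d]$ with $x\in g_jF_j$, so that $g_jp_j=q$. The set $F'=\bigcup_j g_jF_j$ is smaller than $F$. It lies in $\pi^{-1}(q)\cap H[d]x$, and hence in $H[C(q)]x$.

By induction applied to $H[C(q)]$, for each $p\in\Omega$ there is $t_p\in H[d]$ such that $t_pq=p$ and $c$ has a constant value $c'(p)$ on $t_pF'$.

There are a colour $i$ and a good branch $e$ such that every good branch inside $e$ contains some $p\in\Omega$ with $c'(p)=i$. Otherwise we could exclude the colours one at a time and reach a good branch missing $\Omega$, contrary to Lemma 3.3(4).

We construct $h_0,\dots,h_k\in H[d]$ such that $h_jp_l\in e$ for $1\le l\le k$, and $c$ has value $i$ on $h_jF_l$ for $1\le l\le j$. For $h_0$, use Lemma 3.3(4) to move $p_0$ into $e$.

Given $h_{j-1}$, put $p=h_{j-1}p_j$. By (2) and Lemma 3.3(3), there is a good branch $e'=d(r,p)\subseteq e$ missing $h_{j-1}F_l$ for all $l<j$. Choose $p'\in\Omega\cap e'$ with $c'(p')=i$. We have $w(r,p)\cong S\cong w(r,p')$. So Lemma 2.3(b) gives $u\in H[e']$ that agrees with $t_{p'}g_jh_{j-1}^{-1}$ on $C(p)$.

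Put $h_j=uh_{j-1}$. The earlier pieces do not move, $u$ preserves $e$, and $h_jF_j\subseteq t_{p'}F'$ has colour $i$. At the end, $h_kF$ is monochromatic. ∎

### 4.2. Orbits of tuples

We induct on the length of a meet-closed tuple $\bar a$ of distinct vertices, again for all admissible groups. Let $a$ be its least entry. For $v\in Ha$, let $\Phi_v$ be the set of tuples in $H\bar a$ with least entry $v$. This is an orbit of $H[C(v)]$.

We first show that $\Phi_v$ is Ramsey for $H[C(v)]$. Let $e$ be a branch at $v$. Each $H[e]$-orbit in $\Phi_v$ is either a singleton or isomorphic to the orbit of the shorter meet-closed subtuple lying in $e$. So it is Ramsey. By compactness, every nonempty closed $H[e]$-invariant set of colourings of $\Phi_v$ has an $H[e]$-fixed point.

The groups $H[e]$ commute. Hence any nonempty closed $H[C(v)]$-invariant set of colourings contains common fixed points for them. The common fixed points form a closed $H[C(v)]$-invariant set. For such a colouring, the colour of a tuple depends only on which branches at $v$ contain its entries. So the common fixed points form a $\Delta_v$-flow. A fixed point of this flow is a constant colouring, as required.

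Now let $Z_v$ be the set of $k$-colourings of $H\bar a$ that are constant on $\Phi_v$. The group $H[C(v)]$ preserves $Z_u$ unless $v\le u$. By Lemma 2.2, every subflow of colourings contains one that is constant on every $\Phi_v$. This is a colouring of $Ha$, so by §4.1 its orbit closure contains a constant. Thus admissible groups are extremely amenable. ∎

## 5. Proofs of Theorems 1.3 and 1.4

For each $H$-orbit of vertices choose a representative $v_0$. For $v$ in that orbit choose $t_v\in H$ with $t_vv_0=v$, and let $M_v$ be a copy of $M(\Delta_{v_0})$. The formula
$$(hz)_{hv}=(t_{hv}^{-1}ht_v)\,z_v$$
defines a continuous action of $H$ on $Z_H=\prod_vM_v$. It identifies $M_v$, as an $H_v$-flow, with $M(\Delta_v)$.

The group $H[C(v)]$ acts minimally on the coordinate $v$ and trivially on all coordinates outside $C(v)$. Apply Lemma 2.2 to the sets on which one coordinate has a prescribed value. It shows that **$Z_H$ is minimal**. Likewise, $H[e]$ acts minimally on $\prod_{v\in V\cap e}M_v$ for every branch $e$.

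Under (L), let $O_v$ be the comeager orbit in $M_v$, and put $\Sigma=\prod_vO_v$. This is a Polish space and an invariant dense $G_\delta$ in $Z_H$. Orbits of open subgroups of $\Delta_v$ are clopen in $O_v$.

### 5.1. Necessity of the conditions

Suppose that $H$ has GPP. Then $Z_H$ has a comeager orbit. Open subgroups of $H$ have countable index, so each has a nonmeager orbit in $Z_H$.

**(L).** A nonmeager $H_v$-orbit projects to a nonmeager, hence comeager, orbit in $M_v$.

**(F).** Suppose (F) fails for $a<b$. At each of the infinitely many offending vertices $v$, the group $H_{a,b}$ stabilizes the split branch $d(v,b)$. So each of its orbits in $\Sigma$ has its $v$-coordinate confined to a proper closed subset of $O_v$. All these orbits are therefore nowhere dense, a contradiction.

**(D).** Suppose $e'\subsetneq e$ are consecutive in an orbit $\Omega$ of branches. By transitivity, every $f\in\Omega$ has a predecessor $f^-$, the least member of $\Omega$ properly containing it. If $v$ is a vertex strictly between the bases of $e$ and $e'$, then $e$ is the least member of $\Omega$ containing $v$. So the stabilizer of $e$ is open, and $\Omega$ is countable.

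Let $\mathbb Z_2$ denote the 2-adic integers, and consider the $H$-flow
$$T=\{z\in\mathbb Z_2^{\Omega}: z(f)=z(f^-)+1\text{ for all }f\in\Omega\}.$$
Let $K$ range over the classes of the equivalence relation generated by the pairs $(f,f^-)$. Then $T=\prod_KT_K$, where evaluation at any member of $K$ identifies $T_K$ with $\mathbb Z_2$.

The union $d_K$ of the members of $K$ is the increasing union of the iterated predecessors of any one member, so it is a branch. It determines $K$. Indeed, if $d_K=d_{K'}$, then some member of $K$ lies between two nested members of $K'$, and is thus an iterated predecessor of the smaller one. Order the classes by reverse inclusion of the branches $d_K$.

Take $f\in K$ and $g\in H$ with $gf^-=f$. Then $g$ preserves $K$ and $d_K$, and its restriction to $d_K$ acts on $T_K$ by subtracting $1$. So $H[d_K]$ acts minimally on $T_K$.

If $d_{K'}\not\subseteq d_K$, then some member of $K'$ contains $d_K$ or is disjoint from it. The group $H[d_K]$ preserves this member, so it acts trivially on $T_{K'}$. By Lemma 2.2, $T$ is minimal.

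The map $z\mapsto z(e)$ from $T$ onto $\mathbb Z_2$ is continuous and open. It sends each orbit to a countable set, because $\Omega$ is countable. Thus every orbit in $T$ is meager, contradicting Fact 2. This proves (D).

If $H$ is extremely amenable, then it has GPP, so (D) holds. Also $Z_H$ is a point, so the local groups are extremely amenable. With §4, **this proves Theorem 1.4.**

### 5.2. A comeager orbit in $\Sigma$

In §§5.2–5.4 assume (L), (D) and (F).

Let $A\subseteq V$ be finite and meet-closed, with $\xi\in A$. Put $[A]=\bigcup_{a\in A}[\xi,a]$. A vertex in $[A]\setminus A$ has exactly one branch meeting $A$. Call the vertex *$A$-split* if that branch is split. Call $A$ *adequate* if every $A$-split vertex has an infinite $H_A$-orbit.

Every finite set of vertices lies in an adequate set. First add $\xi$ and close under meets, obtaining $A_0$. Then, for all consecutive $a<b$ in $A_0$, add the finitely many vertices described in (F). The resulting set $A$ is meet-closed, and $H_A=H_{A_0}$. Any remaining $A$-split vertex $v\in(a,b)$ is moved by some $h\in H_{a,b}$. By Lemma 2.3 we may take $h$ to be the identity outside $d(a,b)\setminus C(b)$. Then $h\in H_A$, and the points $h^nv$ are distinct.

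Fix an adequate $A$. For $v\in V$, let $L_v\le H_A$ consist of the elements of $H[C(v)]$ that are the identity on each branch at $v$ meeting $A$. Its image in $\Delta_v$ is the open subgroup fixing each of these branches. It acts trivially on the coordinate $u$, unless either $u=v$, or $u>v$ and $u\notin[A]$.

An *$A$-cell* is a subset of $\Sigma$ obtained by prescribing the $L_a$-orbit of the coordinate $a$, for every $a\in A$. The $A$-cells partition $\Sigma$ into clopen $H_A$-invariant sets.

**Lemma 5.1.** *$H_A$ is topologically transitive on each $A$-cell.*

*Proof.* Let $W_0,W_1$ be nonempty basic open subsets of a cell, depending on the coordinates in a finite set $B\supseteq A$. Fix $\tau\in W_1$. Let $B_s$ be the set of $A$-split vertices in $B$.

By Neumann's separation lemma, there is $h\in H_A$ with $hB_s\cap B_s=\emptyset$. Then $hB\cap B_s=\emptyset$, so some $\sigma\in hW_0$ agrees with $\tau$ on $B_s$.

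For every $v\in B\cap[A]$ we now have $\tau_v\in L_v\sigma_v$. For $v\in A$, this is the definition of a cell. For $v\in B_s$, the coordinates are equal. For the other $v$, the group $L_v$ is transitive on $O_v$. It is also transitive on $O_v$ when $v\notin[A]$.

Go through $B$ in an order extending $\le$. At $v$, apply an element of $L_v$ to make the coordinate $v$ equal to $\tau_v$. This changes neither earlier coordinates nor other coordinates in $[A]$. We end in $W_1$. ∎

Since $Z_H$ is minimal, $H$ is topologically transitive on $\Sigma$. By Lemma 5.1 and Fact 5, it has a comeager orbit in $\Sigma$, and hence in $Z_H$.

### 5.3. The generic stabilizer is extremely amenable

Let $e$ be a branch at a vertex, and put $\Sigma_e=\prod_{v\in V\cap e}O_v$. The stabilizer of $e$ is open, so it has a nonmeager orbit in $\Sigma$. Projecting gives a nonmeager $H[e]$-orbit in $\Sigma_e$, which is comeager by topological transitivity.

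For vertices $a,a'$ and $c<c'$, and a member $N$ of a fixed countable product basis of $\Sigma$, define the open set
$$W(a,a',c,c',N)=\bigcup\{hN:\ h\in H,\ ha,ha'\in(c,c')\}.$$
Choose $\sigma$ in the comeager orbit satisfying the following countably many comeager conditions:

* (i) for every branch $e$ at a vertex, $\sigma|_e$ has a comeager $H[e]$-orbit in $\Sigma_e$;
* (ii) $\sigma$ is not on the boundary of any $W(a,a',c,c',N)$.

We show that $H_\sigma$ is admissible. It is closed and fixes $\xi$. It is full, because the map $M_v\to M_{hv}$ induced by $h$ depends only on the action of $h$ on the directions at $v$.

**Local groups.** Suppose $h\in H[C(v)]$ fixes $\sigma_v$. For each branch $e$ at $v$, both $\sigma|_e$ and $(h\sigma)|_e$ have comeager $H[e]$-orbits, by (i). So some $k_e\in H[e]$ sends the latter to the former. By fullness, the $k_e$ combine to an element $k\in H$. Then $kh\in H_\sigma$, and $kh$ permutes the branches at $v$ as $h$ does.

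Thus the local group of $H_\sigma$ at $v$ is the whole stabilizer of $\sigma_v$ in $\Delta_v$. It is extremely amenable by Fact 1.

**Condition (D).** Let $g\in H_\sigma$ and $ge\subsetneq e$, where $e$ has base $x$. Apply §3 to the group $H$ and the axis $I=(\alpha,\beta)$ of $g$ through $x$. Choose vertices of $I$ with
$$a<x<c<c'<gx<a',$$
where $c$ and $c'$ lie in different blocks. By Fact 3 there is a basic open $N\ni\sigma$ with $N\cap H\sigma\subseteq H_{a,a'}\sigma$. Let $B$ be the finite set of coordinates on which $N$ depends.

Let $J\subseteq I$ be a compact set containing $a$, $a'$, and $y\wedge\beta$ for all $y\in B\cap R$. Take $h_n$ from Lemma 3.2, with the sets $h_nJ$ disjoint and contained in $(c,c')$. Then the sets $h_n(B\cap R)$ are disjoint, and $h_n$ acts trivially on coordinates outside $R$.

Let $\sigma_n$ equal $h_n\sigma$ on $h_n(B\cap R)$ and equal $\sigma$ elsewhere. Then $\sigma_n\in h_nN$ and $\sigma_n\to\sigma$. By (ii), $\sigma\in hN$ for some $h\in H$ with $ha,ha'\in(c,c')$.

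By the choice of $N$, we have $h^{-1}\sigma=u\sigma$ for some $u\in H_{a,a'}$. The element $hu\in H_\sigma$ maps $[a,a']$ into $(x,gx)$. Hence $ge\subsetneq hue\subsetneq e$, proving (D).

By §4, $H_\sigma$ is extremely amenable. By Lemma 2.1, it is presyndetic in $H$. So $H$ has GPP, and $M(H)=\mathrm{Sa}(H/H_\sigma)$.

### 5.4. Metrizability

If $M(H)$ is metrizable, so is its factor $Z_H$, and therefore so is each $M_v$.

Conversely, suppose all $M_v$ are metrizable, and let $A$ be adequate. By Fact 1 there are finitely many $A$-cells. The $H_A$-orbits in the dense set $H\sigma$ are relatively open, by Fact 3. So Lemma 5.1 shows that each cell contains exactly one of them. Thus $H_\sigma$ is co-precompact, and $M(H)$ is metrizable.

In this case the natural map $\mathrm{Sa}(H/H_\sigma)\to Z_H$ is injective. Indeed, the continuous functions on its domain are the uniform limits of bounded functions on $H\sigma$ invariant under some $H_A$. Such a function is a finite linear combination of indicators of cells. These extend continuously to $Z_H$, because the indicator of an $L_a$-orbit in $O_a$ extends continuously to $M_a=\mathrm{Sa}(O_a)$. Hence $M(H)=Z_H$.

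### 5.5. Proof of Theorem 1.3

If $G$ has GPP, then $Y$ has a comeager orbit by Fact 2. Whenever $Y$ has a comeager orbit $G\xi$, Lemma 2.1 applies to $H=G_\xi$. Parts (1) and (3) now follow from §§5.1–5.4. For (2), $H_\sigma$ is presyndetic in $G$ by Lemma 2.1 and Fact 4, and Fact 1 applies. ∎

## 6. Roelcke precompact full groups

A closed subgroup $G\le\mathrm{Sym}(V)$ is Roelcke precompact exactly when $U\backslash G/U'$ is finite for all open subgroups $U,U'$. Directions at vertices have open stabilizers.

**Proposition 6.1.** *Let $G$ be full and Roelcke precompact. Some minimal subflow $Y\subseteq X$ has a comeager orbit $G\xi$ such that $H=G_\xi$ is co-precompact and satisfies (D). If $H$ satisfies (L), it also satisfies (F).*

*Proof.* If $G$ has a finite orbit, let $Y=G\xi$ be that orbit. Then $H$ is open and has finite index, and we go directly to Step 3. In Steps 1 and 2, assume there is no finite orbit.

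**Step 1: small translates of a direction** (compare [DM1, §4]). Choose a minimal invariant subdendrite $X_0$ and a minimal subflow $Y\subseteq X_0$. Then $X_0$ has a branch point, and $Y$ has no isolated points.

Call a direction of $X$ *essential* if it meets $X_0$ and its base is a vertex that is a cut point of $X_0$. Every orbit in $X_0$ meets every essential direction $f$, since $X_0\setminus f$ is a proper subdendrite of $X_0$.

For essential $e$ and $f$, some translate of $e$ lies in $f$. To see this, first note that $ke\cap e=\emptyset$ for some $k\in G$. Otherwise $X_0\cap\bigcap_g g\bar e$ would be a nonempty proper invariant subdendrite of $X_0$. Next choose $g$ moving the base of $e$ into $f$. Either $ge\subseteq f$, or $X\setminus ge\subseteq f$. In the second case $gke\subseteq f$.

Since $X_0$ has a branch point, some essential $e$ contains two disjoint essential directions. So $e$ contains two, and hence infinitely many, disjoint translates of itself. These have diameters tending to zero.

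It follows that there is a strictly decreasing sequence of translates of $e$ with diameters tending to zero. Each contains the closure of the next and meets $Y$. So the set of points of $Y$ lying in arbitrarily small translates of $e$ is nonempty. It is an invariant $G_\delta$, hence comeager in $Y$. Remove the vertices from it, and call the resulting comeager set $Y'$. Its points are endpoints of $X$.

**Step 2: the generic orbit.** There are finitely many $G$-orbits $\theta$ of pairs of translates of $e$. A *$\theta$-sequence for $\eta\in Y'$* is a strictly decreasing sequence $(e_n)$ of translates of $e$, shrinking to $\eta$, with $(e_n,e_{n+1})\in\theta$ for all $n$. By Ramsey's theorem, every $\eta\in Y'$ has a $\theta$-sequence for some $\theta$.

*Claim.* If $(e_n)$ and $(e'_n)$ are $\theta$-sequences, and $g\in G$ satisfies $ge_0=e'_0$, then some $f\in G$ agrees with $g$ outside $e_0$ and satisfies $fe_n=e_n'$ for all $n$.

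Choose $g_n\in G$ sending $(e_n,e_{n+1})$ to $(e'_n,e'_{n+1})$. Put $f_0=g$, and let $f_{n+1}$ equal $g_n$ on $e_n$ and $f_n$ elsewhere. By Lemma 2.3(a), $f_n\in G$. Each vertex is eventually outside $e_n$ and $e'_n$. So both $f_n$ and $f_n^{-1}$ converge pointwise on $V$, and the limit proves the claim.

By the claim, $Y'$ is a finite union of orbits. One of them, $G\xi$, is comeager. Fix $\theta$ and a $\theta$-sequence $(e_n)$ for $\xi$.

Given a finite $A\subseteq V$, each point of $G\xi$ has a $\theta$-sequence whose first term misses $A$. By the claim, the $G_A$-orbit of that term determines the $G_A$-orbit of the point. Since $G_A$ has finitely many orbits on $Ge$, the subgroup $H$ is co-precompact.

Applying the claim with $e'_n=e_{n+1}$ gives $f\in H$ whose inverse has an axis with lower end $\xi$.

**Step 3: condition (D).** Suppose $g\in H$, and $ge\subsetneq e$ are consecutive in an $H$-orbit $\Omega$ of branches. Choose a vertex $v$ on the corresponding axis $(\alpha,\beta)$, and put $d_n=g^nd(v,\beta)$. Exactly $n$ members $f$ of $\Omega$ satisfy $d_n\subsetneq f\subseteq d_0$.

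By Roelcke precompactness, some $k\in G$ preserves $d_0$ and sends $d_m$ to $d_n$, for some $0<m<n$. Its restriction to $d_0$ lies in $H$. This contradicts the count.

**Step 4: condition (F).** Let $a<b$ be in $V_\xi$, and first suppose that $G_{a,b}$ is open. For each vertex $v$ counted in (F), the group $\Delta_v$ moves $d(v,b)$. So there is $b_v\in Hb$ with $b_v\wedge b=v$.

If $g\in G_{a,b}$ sends $b_v$ to $b_{v'}$, then $gv=v'$, since $g$ preserves medians. The restriction of $g$ to $d(a,b)$ lies in $H_{a,b}$, so $v=v'$. As $G_{a,b}$ has finitely many orbits on $Gb$, there are finitely many such $v$.

It remains to treat $a=\xi$ in the situation of Step 2. Apply Lemma 3.3(1) to the axis with lower end $\xi$. Since $\xi$ is an endpoint, there is $p\in(\xi,b)$ with $w(\xi,p)\cong S$. By Lemma 2.3(b), $H_b$ fixes no point of $(\xi,p)$. Choose a vertex $a'\in(\xi,p)$ and apply the preceding case to $a'<b$. ∎

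## 7. Proofs of Theorem 1.1 and Corollary 1.2

Let $G=\mathrm{Homeo}(X)$, and let $V$ be as in Theorem 1.1. The group $G'=\mathrm{Aut}(X,V)$ is full. Its inclusion into $G$ is continuous, because finitely many vertices cut $X$ into pieces of arbitrarily small diameter.

Let $N\trianglelefteq G$ be the pointwise stabilizer of $X\setminus X^\circ$, and put $N'=N\cap G'$. The components of $X^\circ$ are open arcs, and only finitely many have diameter above any given positive bound. So $N$ is a product of copies of $\mathrm{Homeo}_+[0,1]$, and $N'$ is a product of copies of $\mathrm{Aut}(\mathbb Q,<)$. Both are extremely amenable ([P], [KPT, Lemma 6.7]). Being normal, they act trivially on the minimal flows of $G$ and $G'$ respectively.

Any two countable dense subsets of an open arc are related by an increasing homeomorphism. Hence $G=NG'$, and more generally $G_A\subseteq NG'_A$ for finite $A\subseteq V$. The continuous bijective homomorphism $G'/N'\to G/N$ of Polish groups is an isomorphism. So $G$ and $G'$ have the same minimal flows, with the same orbits. In particular, $Y\subseteq X\setminus X^\circ$.

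Put $H=G_\xi$ and $H'=G'_\xi$. Homeomorphisms between twins can be patched together and then corrected by $N$. So each local group $\Delta_v$ of $H'$ is the product of the symmetric groups of the twin classes at $v$.

Linearly order each class, ordering the infinite ones like $\mathbb Q$. The stabilizer of these orders is a product of copies of $\mathrm{Aut}(\mathbb Q,<)$. It is extremely amenable, and it is presyndetic and co-precompact because this holds in each factor. The completion of the quotient is the product of the spaces of linear orders on the classes [GW, KPT]. By Fact 1, this product is $M(\Delta_v)$.

Thus (L) holds, every $M(\Delta_v)$ is metrizable, and $Z_{H'}=Z$. The stabilizer of a branch is transitive on the generic orders exactly when its twin class is infinite or a singleton. So the two definitions of *split* agree.

The groups $H$ and $H'$ have the same orbits on branches based outside $X^\circ$. For branches based in $X^\circ$, (D) holds in both groups, by moving the base slightly. Also, $G_A$ and $G'_A$ induce the same permutations of $X\setminus X^\circ$. Therefore each condition in Theorem 1.1 holds for $G$ if and only if it holds for $G'$.

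Finally, $H_\sigma=NH'_\sigma$ is the stabilizer in $G$ of the generic point of $M(G')$ with stabilizer $H'_\sigma$. Theorem 1.1 now follows from Theorem 1.3 and Fact 1.

For Corollary 1.2, recall that Roelcke precompactness is preserved by quotients, products and extensions [T, §2]. If $G$ is Roelcke precompact, then so are $G'/N'$ and $N'$, and hence $G'$. Apply Proposition 6.1 and Theorem 1.3(3). ∎

## 8. Kaleidoscopic groups

Let $J$ be a nonempty countable set. For $i\in J$, let $\Gamma_i\le\mathrm{Sym}(\Omega_i)$ be closed, with $3\le|\Omega_i|\le\aleph_0$. Let $X=W_P$ with $P=\{|\Omega_i|:i\in J\}$, and let $V$ be its set of branch points.

Give each $v\in V$ a type $\tau(v)\in J$ and a bijection $\kappa_v$ from its directions to $\Omega_{\tau(v)}$. Write $\kappa_v(x)$ for the colour of the direction containing $x$. We require that for all $x\neq y$, all $i\in J$ and all distinct $c,c'\in\Omega_i$, some $v\in(x,y)$ of type $i$ has $\kappa_v(x)=c$ and $\kappa_v(y)=c'$. A Baire-generic choice has this property.

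The *kaleidoscopic group* $G$ consists of the type-preserving homeomorphisms $g$ whose local action $\kappa_{gv}\circ g\circ\kappa_v^{-1}$ lies in $\Gamma_{\tau(v)}$ for every $v$. It is full. The construction is from [DMW] for one type; Duchesne and Tarocchi [DT] allow finitely many orders of branch points. We use the usual extension property.

**Lemma 8.1.** *Let $A,A'$ be finite median-closed sets of vertices and endpoints, each containing a vertex. Let $\varphi:A\to A'$ be an isomorphism of betweenness relations preserving endpoints and types. For each vertex $a\in A$, let $\gamma_a\in\Gamma_{\tau(a)}$ satisfy $\gamma_a\kappa_a(b)=\kappa_{\varphi a}(\varphi b)$ for all $b\in A\setminus\{a\}$. Then $\varphi$ extends to an element of $G$ with local action $\gamma_a$ at each such $a$.*

*Proof.* Use back-and-forth, assigning the trivial local action to each new vertex. A vertex between two adjacent points of $A$ is matched with a vertex between their images that has the same type and the same colours towards the two points.

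For any other vertex $v$, first add its projection to the subtree spanned by $A$. Now $v$ lies in a direction at a vertex $a\in A$ that misses $A$. Match it with a vertex $v'$ of the same type, lying in the direction of colour $\gamma_a\kappa_a(v)$ at $\varphi a$, with $\kappa_{v'}(\varphi a)=\kappa_v(a)$. The resulting bijection preserves betweenness and extends to the required homeomorphism. ∎

*Proof of Corollary 1.5.* The endpoints form a dense $G_\delta$ in $X$, and by Lemma 8.1 they form one orbit $G\xi$. Every nonempty open set contains a direction, and hence contains directions of every type and colour. By Lemma 8.1, any point can be moved into it. So $X$ is minimal. Let $H=G_\xi$.

Apply Lemma 8.1 to the sets $\{\xi,v\}$. The local groups of $H$ at branch points are exactly the point stabilizers of the groups $\Gamma_i$, and the local group at $\xi$ is trivial. Moreover, the $H$-orbit of a branch at $v$ is determined by its colour, by $\tau(v)$, and by $\kappa_v(\xi)$.

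So every word $w(a,b)$ is a dense order in which every label occurs densely. Its automorphisms can move any point of $(a,b)$ upwards by an arbitrarily small positive amount. By Lemma 2.3(b), (D) holds, and $H_{a,b}$ fixes no point of $(a,b)$. Thus (F) holds whenever (L) does. Theorem 1.3(1) gives the assertion about GPP.

We next show that $H$ is co-precompact if and only if $J$ is finite and all $\Gamma_i$ are oligomorphic. Let $A\subseteq V$ be nonempty, finite and median-closed. For an endpoint $\eta$, let $u$ be its projection to the subtree spanned by $A$. By Lemma 8.1, the following data classify the $G_A$-orbit of $\eta$:

* If $u\in A$: the vertex $u$, and the orbit of $\kappa_u(\eta)$ under the pointwise stabilizer in $\Gamma_{\tau(u)}$ of the colours of the directions meeting $A$.
* If $u$ lies between adjacent $a,b\in A$: this pair, the type $\tau(u)$, and the $\Gamma_{\tau(u)}$-orbit of $(\kappa_u(a),\kappa_u(b),\kappa_u(\eta))$.

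If $J$ is finite and all $\Gamma_i$ are oligomorphic, there are finitely many possibilities. Conversely, suppose there are finitely many for every $A$. The second case forces $J$ to be finite. The first forces every pointwise stabilizer of a finite subset of $\Omega_i$ to have finitely many orbits, so $\Gamma_i$ is oligomorphic.

Point stabilizers in an oligomorphic group are open and co-precompact. By Fact 4, their universal minimal flows are metrizable if and only if that of the group is. Theorem 1.3(3) completes the proof. ∎

## References

[AKL] O. Angel, A. S. Kechris, R. Lyons, *Random orderings and unique ergodicity of automorphism groups*, J. Eur. Math. Soc. 16 (2014).

[BMT] I. Ben Yaacov, J. Melleray, T. Tsankov, *Metrizable universal minimal flows of Polish groups have a comeagre orbit*, Geom. Funct. Anal. 27 (2017).

[BT] G. Basso, T. Tsankov, *Topological dynamics of kaleidoscopic groups*, Adv. Math. 416 (2023); arXiv:2209.02607.

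[DM1] B. Duchesne, N. Monod, *Group actions on dendrites and curves*, Ann. Inst. Fourier 68 (2018).

[DM2] B. Duchesne, N. Monod, *Structural properties of dendrite groups*, Trans. Amer. Math. Soc. 371 (2019).

[DMW] B. Duchesne, N. Monod, P. Wesolek, *Kaleidoscopic groups: permutation groups constructed from dendrite homeomorphisms*, Fund. Math. 247 (2019).

[DT] B. Duchesne, M. Tarocchi, *Homeomorphism types and groups of hyperbolic quadratic Julia sets*, arXiv:2612.13260.

[Du] B. Duchesne, *Topological properties of Ważewski dendrite groups*, J. Éc. polytech. Math. 7 (2020); erratum, 11 (2024).

[EHN] D. Evans, J. Hubička, J. Nešetřil, *Automorphism groups and Ramsey properties of sparse graphs*, Proc. Lond. Math. Soc. 119 (2019).

[GW] E. Glasner, B. Weiss, *Minimal actions of the group $\mathbb S(\mathbb Z)$ of permutations of the integers*, Geom. Funct. Anal. 12 (2002).

[K] A. Kwiatkowska, *Universal minimal flows of generalized Ważewski dendrites*, J. Symb. Log. 83 (2018); arXiv:1711.07869.

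[KPT] A. S. Kechris, V. G. Pestov, S. Todorcevic, *Fraïssé limits, Ramsey theory, and topological dynamics of automorphism groups*, Geom. Funct. Anal. 15 (2005).

[MNT] J. Melleray, L. Nguyen Van Thé, T. Tsankov, *Polish groups with metrizable universal minimal flows*, Int. Math. Res. Not. (2016).

[N] S. B. Nadler, *Continuum Theory: An Introduction*, Marcel Dekker, 1992.

[P] V. G. Pestov, *On free actions, minimal flows, and a problem by Ellis*, Trans. Amer. Math. Soc. 350 (1998).

[T] T. Tsankov, *Unitary representations of oligomorphic groups*, Geom. Funct. Anal. 22 (2012).

[Z] A. Zucker, *Maximally highly proximal flows*, Ergodic Theory Dynam. Systems 41 (2021).
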